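\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SEED}{\mbox{\sf Seed}}
\newcommand{\HYBRID}{\mbox{\sf Hybrid}}
\newcommand{\heading}[1]{\par\smallskip\noindent{\bf #1.}}
\begin{document}

\title{Hybrid Spanners from Girth and Degeneracy:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A $k$-hybrid spanner of a graph is a subgraph with multiplicative stretch $2k-1$ on adjacent pairs of vertices and $k$ on all other pairs. Parter proved that every unweighted $n$-vertex graph has a polynomially constructible $k$-hybrid spanner with $O(k^2 n^{1+1/k})$ edges. We give a self-contained proof of about one page. It is deterministic and yields at most $4n^{1+1/k}+2n$ edges. We run the classical greedy algorithm with a decreasing girth requirement and a fixed bound on the degeneracy, and then add a shortest path for each violated pair at distance $2$ or $3$. The analysis consists of the Moore bound and one count of vertex pairs. The same method gives Parter's multiplicative sourcewise spanners, also without the factor $k^2$.
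\end{abstract}

\section{Introduction}

\subsection{Motivation}
A spanner \cite{PS89} is a sparse subgraph in which distances are not much longer than in the original graph. Every $n$-vertex graph has a spanner with stretch $2k-1$ and $O(n^{1+1/k})$ edges, and the proof takes a few lines \cite{ADDJS93}: a maximal subgraph of girth greater than $2k$ has the right stretch by maximality and the right size by the Moore bound. Erd\H{o}s' girth conjecture \cite{Erdos} implies that this tradeoff is optimal.

The obstruction, however, comes from adjacent pairs. Parter \cite{Parter14} showed that with $O(k^2n^{1+1/k})$ edges one can keep stretch $2k-1$ for these pairs and obtain stretch $k$ for all the others. This paper shows that the classical greedy argument, slightly extended, proves her theorem too.

\subsection{Related Works}
Improved stretch for non-adjacent pairs goes back to Elkin and Peleg \cite{EP04} and to the $(k,k-1)$-spanner of Baswana, Kavitha, Mehlhorn and Pettie \cite{BKMP10}. Parter's proof starts from the hierarchy of clusterings of \cite{BS07,BKMP10}. It adds path segments of length $O(k^2)$ between centers and between clusters, and bounds the stretch by an induction over the centers followed by a case analysis. Chechik and Lifshitz \cite{CL26} gave a randomized construction with $O(n^{1+1/k}+kn)$ expected edges and $O(m\sqrt n)$ expected time on $m$-edge graphs.

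The closest work is that of Popova and Tzalik \cite{PT26}. Starting from the empty graph, they greedily add a two-edge path for each pair at distance $2$ whose current distance exceeds $2k$, and prove that $O(n^{1+1/k})$ edges result. A path whose two ends have large balls is charged to the pairs of vertices that it brings closer. Since the ends need not have large balls, two more arguments are required. One charges paths to a greedy clustering process, which uses a subgraph of moderate girth. The other, called lateral clustering, splits into two cases according to how much two balls overlap. They remark in a footnote that their techniques extend to distance $3$ and hence give hybrid spanners of size $O(n^{1+1/k})$, but they do not carry this out.

Completing a sparse initial subgraph greedily is Knudsen's approach to additive spanners \cite{Knudsen14}, a relative of the path buying of \cite{BKMP10}. Tzalik \cite{Tzalik26} extended it to weighted $(k,k-1)$-spanners, with the Baswana--Sen spanner \cite{BS07} as the initial subgraph.

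\subsection{Contributions}
We prove Theorem 1 of \cite{Parter14} in the following stronger form.

\begin{theorem}[Hybrid spanners]
\label{thm:hybrid}
Let $k\ge2$ be an integer. Every unweighted undirected $n$-vertex graph has a $k$-hybrid spanner with at most $4n^{1+1/k}+2n$ edges, and one can be found in deterministic polynomial time.
\end{theorem}

The order of this bound was anticipated in \cite{PT26}; our contribution is the proof. Its new ingredient is the initial subgraph, a chain of maximal degenerate subgraphs of decreasing girth. By maximality, both ends of an edge that is stretched to length at least $2i$ have at least $n^{i/k}$ vertices within distance $i$ (Lemma \ref{lem:seed}). This is a counterpart of the Baswana--Sen invariant \cite{BS07} that needs no sampling, centers or clusters.

The lemma holds for all radii at once, so a small radius at one end of a violated path is compensated by a large radius at the other. Consequently the count of vertex pairs, which we take from \cite{Knudsen14,PT26}, pays for \emph{every} added path. Neither of the two other charging arguments of \cite{PT26} is needed, the parity of $k$ plays no role, and distances $2$ and $3$ are handled by the same count. We do not recover the analysis in \cite{PT26} of the greedy algorithm started from the empty graph, or the running time of \cite{CL26}.

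The same lemma also gives Theorem 2 of \cite{Parter14} without its factor $k^2$.

\begin{theorem}[Sourcewise spanners]
\label{thm:source}
Let $k\ge 2$ be an integer, let $G=(V,E)$ be an unweighted undirected $n$-vertex graph, and let $\emptyset\ne S\subseteq V$. In deterministic polynomial time one can find a subgraph with at most $4n|S|^{1/k}+2n$ edges that has stretch $2k-1$ on the adjacent pairs of $S\times V$ and stretch $2k-2$ on the other pairs of $S\times V$.
\end{theorem}

\subsection{Preliminaries}
\heading{Hybrid spanners}
Write $\dist(u,v,H)$ for the distance between $u$ and $v$ in a graph $H$; it is infinite if they are disconnected. A spanning subgraph $H$ of $G=(V,E)$ is a \emph{$k$-hybrid spanner} if $\dist(u,v,H)\le 2k-1$ whenever $uv\in E$, and $\dist(u,v,H)\le k\cdot\dist(u,v,G)$ whenever $uv\notin E$.

\heading{Girth and degeneracy}
The \emph{girth} of a graph is the length of its shortest cycle, and is infinite for a forest. A graph is \emph{$t$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $t$. Equivalently, repeatedly deleting a vertex of degree at most $t$ erases the whole graph. Such a graph on $n$ vertices therefore has at most $tn$ edges.

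\subsection{Notation}
Graphs are simple, and $|H|$ is the number of edges of $H$. The ball of radius $i$ around $u$ is $B(u,i,H)=\{w \mid \dist(u,w,H)\le i\}$. For each connected pair $x,y$ we fix a shortest $x$--$y$ path $\pi(x,y)$ in $G$.

\paragraph{Organization.}
Sec.~\ref{sec:hybrid} contains the entire proof of Thm.~\ref{thm:hybrid}. Sec.~\ref{sec:source} proves Thm.~\ref{thm:source}.

\section{Hybrid spanners}
\label{sec:hybrid}

\paragraph{The algorithm.}
Algorithm $\SEED$ builds the initial subgraph, given an integer $D\ge1$. Each round weakens the girth requirement, so the graph from the previous round remains admissible.

\heading{Algorithm $\SEED(G,k,D)$}
\begin{description}
\item[(T1)] Let $F_{k+1}=(V,\emptyset)$.
\item[(T2)] For $i=k,k-1,\ldots,1$, extend $F_{i+1}$ to a subgraph $F_i\subseteq G$ that is inclusion-maximal subject to being $(D+1)$-degenerate and having girth greater than $2i$.
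\item[(T3)] Return $F=F_1$.
\end{description}

The main algorithm then repairs the pairs at distance $2$ and $3$.

\heading{Algorithm $\HYBRID(G,k)$}
\begin{description}
\item[(S1)] Let $D=\lceil n^{1/k}\rceil$ and $F=\SEED(G,k,D)$. Set $H\gets F$.
\item[(S2)] For $d=2$ and then for $d=3$, scan the pairs $x,y$ with $\dist(x,y,G)=d$, and add $\pi(x,y)$ to $H$ if currently $\dist(x,y,H)>kd$.
\item[(S3)] Return $H$.
\end{description}

\paragraph{Analysis.}
We first show that the ends of a stretched edge have large balls.

\begin{lemma}
\label{lem:seed}
Let $D\ge1$ be an integer and $F=\SEED(G,k,D)$. If $uv\in E$, $0\le i\le k$ and $\dist(u,v,F)\ge 2i$, then $|B(u,i,F)|\ge D^i$, with strict inequality when $i\ge1$.
\end{lemma}
\begin{proof}
The case $i=0$ is trivial, so let $i\ge1$. Since $F_i\subseteq F$, we have $\dist(u,v,F_i)\ge2i$. Hence $uv\notin F_i$, and $F_i+uv$ still has girth greater than $2i$. By the maximality of $F_i$, the graph $F_i+uv$ has a subgraph $K$ of minimum degree at least $D+2$. This subgraph contains $uv$, because $F_i$ is $(D+1)$-degenerate.

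Thus $K-uv$ is a subgraph of $F_i$ that contains $u$ and has minimum degree at least $D+1$. It has at least $(D+1)D^{i-1}>D^i$ non-backtracking walks of length $i$ from $u$. They end at distinct vertices, since the union of two of them with the same end would contain a cycle of length at most $2i$.
\qed
\end{proof}

For the rest of this section, $D=\lceil n^{1/k}\rceil$. No ball has more than $D^k\ge n$ vertices, so the case $i=k$ of the lemma gives
\begin{equation}
\label{eq:edge}
\dist(u,v,F)\le 2k-1\qquad\text{for every } uv\in E.
\end{equation}
Next we bound the size of the output.

\begin{lemma}
\label{lem:size}
Step (S2) adds at most $n^{1+1/k}$ paths, and $|H|\le 4n^{1+1/k}+2n$.
\end{lemma}
\begin{proof}
Consider $H$ just before a path $\pi(x,y)$ of length $d$ is added. Let $xx'$ and $y'y$ be the first and last edges of the path, and put $a=\dist(x,x',H)$ and $b=\dist(y',y,H)$. Then
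\[
a+b>2k .
\]
For $d=2$ this is the triangle inequality, as $x'=y'$. For $d=3$ the pairs at distance $2$ have already been repaired, so $3k<\dist(x,y,H)\le a+2k$. This gives $a>k$, and symmetrically $b>k$.

Let $i=\lfloor a/2\rfloor$ and $j=k-1-i$; by (\ref{eq:edge}), $j\ge0$. We have $a\ge 2i$ and $b>2k-(2i+1)>2j$. Distances in $F$ are at least those in $H$, so Lemma \ref{lem:seed} applies to both end edges, and the set
\[
R=B(x,i,F)\times B(y,j,F)
\]
has at least $D^{i+j}=D^{k-1}$ elements. Since $F\subseteq H$, the triangle inequality shows that every $(p,q)\in R$ satisfies
\begin{align*}
\dist(p,q,H)&>kd-(k-1)\ge d+k-1 &&\text{before the path is added,}\\
\dist(p,q,H)&\le i+d+j= d+k-1 &&\text{after it is added,}
\end{align*}
where the first line uses $(k-1)(d-2)\ge0$.

During (S2), distances in $H$ never increase and $d$ never decreases. The sets $R$ of different paths are therefore disjoint subsets of $V\times V$, and there are at most $n^2/D^{k-1}\le n^{1+1/k}$ paths. Each has at most three edges, and $|F|\le(D+1)n\le n^{1+1/k}+2n$ by degeneracy.
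\qed
\end{proof}

It remains to check the stretch.

\begin{lemma}
\label{lem:stretch}
The output $H$ is a $k$-hybrid spanner of $G$.
\end{lemma}
\begin{proof}
Adjacent pairs are covered by (\ref{eq:edge}). A shortest path of length at least $2$ can be cut into shortest paths of lengths $2$ and $3$. After (S2), the ends of each piece have stretch at most $k$ in $H$, and hence so do the ends of the whole path.
\qed
\end{proof}

\paragraph{Running time.}
We may assume $k<n$, as otherwise a spanning forest is a $k$-hybrid spanner. Both conditions in (T2) are inherited by subgraphs, so $F_i$ is obtained by one pass over $E$ that keeps each edge whose addition preserves them. Testing an edge takes one breadth-first search for the girth and one sequence of vertex deletions for the degeneracy. Step (S2) takes $O(n^2)$ breadth-first searches. The total time is polynomial,\footnote{Polynomial time is what Theorem 1 of \cite{Parter14} asserts. Its restatement in Sec.~2 of that paper mentions time $O(k^2m)$, although the implementation described there computes all-pairs shortest paths. We do not claim that time bound.} and Thm.~\ref{thm:hybrid} is proved.

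\section{Sourcewise spanners}
\label{sec:source}
We now derive Thm.~\ref{thm:source} from Lemma \ref{lem:seed}. Let $f(1)=2k-1$, and let $f(d)=(2k-2)d$ for all other integers $d\ge0$. Note that $f(d)-f(d-1)\ge 2k-3>0$ for $d\ge1$. A pair $(s,v)\in S\times V$ at distance $d$ in $G$ is \emph{satisfied} if $\dist(s,v,H)\le f(d)$.

\paragraph{The algorithm.}
Let $D=\lceil |S|^{1/k}\rceil$ and start from $H=F=\SEED(G,k,D)$. In round $d=1,\ldots,n-1$, scan the pairs $(s,v)\in S\times V$ with $\dist(s,v,G)=d$. If the pair is not satisfied, \emph{repair} it by adding the last $c=\min\{d,3\}$ edges of $\pi(s,v)$ to $H$. (Path suffixes are also used in \cite{Parter14}, where they have length $\Theta(k^2)$.) This takes polynomial time, as in Sec.~\ref{sec:hybrid}.

\paragraph{Analysis.}
Size and stretch are proved together.

\begin{lemma}
\label{lem:source}
At the end, every connected pair in $S\times V$ is satisfied, and at most $n|S|^{1/k}$ repairs have been made.
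\end{lemma}
\begin{proof}
Consider a repair of $(s,v)$ in round $d$, and assume inductively that all pairs of $S\times V$ at distance less than $d$ are satisfied. After the repair,
\begin{equation}
\label{eq:after}
\dist(s,v,H)\le f(d-c)+c\le f(d)-(2k-2).
\end{equation}
The second inequality reads $1\le1$ for $d=1$ and $2\le 2k-2$ for $d=2$. For $d\ge3$ it follows from $f(d-3)+3\le(2k-2)(d-3)+4\le(2k-2)(d-1)$. So $(s,v)$ becomes satisfied, which proves the first assertion.

Let $uv$ be the last edge of $\pi(s,v)$. Before the repair, $(s,u)$ was satisfied and $(s,v)$ was not, so $\dist(u,v,F)\ge\dist(u,v,H)>f(d)-f(d-1)\ge2k-3$. By Lemma \ref{lem:seed}, the ball $B(v,k-1,F)$ has at least $D^{k-1}$ vertices. For each vertex $w$ of this ball, $\dist(s,w,H)$ exceeds $f(d)-(k-1)$ before the repair, and by (\ref{eq:after}) it is at most $f(d)-(k-1)$ afterwards. This threshold never decreases, so each pair $(s,w)\in S\times V$ is counted in at most one repair. The number of repairs is thus at most $|S|n/D^{k-1}\le n|S|^{1/k}$.
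\qed
\end{proof}

Each repair adds at most three edges, and $|F|\le (D+1)n\le n|S|^{1/k}+2n$. This proves Thm.~\ref{thm:source}.

\section{Conclusion}
Both multiplicative constructions of \cite{Parter14} follow from one initial subgraph and a count of vertex pairs. Under the girth conjecture, the size in Thm.~\ref{thm:hybrid} is optimal up to a constant factor for each fixed $k$, because a graph of girth greater than $2k$ has no proper $k$-hybrid spanner. It would be interesting to know whether Lemma \ref{lem:seed} has a weighted version that leads to weighted $(k,k-1)$-spanners with $O(n^{1+1/k})$ edges, a bound left open in \cite{Tzalik26}.

\begin{thebibliography}{99}

\bibitem{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput. Geom.} 9:81--100, 1993.

\bibitem{BKMP10}
S.~Baswana, T.~Kavitha, K.~Mehlhorn and S.~Pettie.
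Additive spanners and $(\alpha,\beta)$-spanners.
\emph{ACM Trans. Algorithms} 7(1), 2010.

\bibitem{BS07}
S.~Baswana and S.~Sen.
A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs.
\emph{Random Struct. Algorithms} 30(4):532--563, 2007.

\bibitem{CL26}
S.~Chechik and G.~Lifshitz.
$(\alpha,\beta)$ spanners and hybrid spanners with nearly tight bounds.
In \emph{SODA}, 2026. arXiv:2609.39617.

\bibitem{EP04}
M.~Elkin and D.~Peleg.
$(1+\epsilon,\beta)$-spanner constructions for general graphs.
\emph{SIAM J. Comput.} 33(3):608--631, 2004.

\bibitem{Erdos}
P.~Erd\H{o}s.
Extremal problems in graph theory.
In \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, pages 29--36, 1964.

\bibitem{Knudsen14}
M.~B.~T.~Knudsen.
Additive spanners: a simple construction.
In \emph{SWAT}, 2014.

\bibitem{Parter14}
M.~Parter.
Bypassing Erd\H{o}s' girth conjecture: hybrid stretch and sourcewise spanners.
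In \emph{ICALP}, 2014. arXiv:1404.6835.

\bibitem{PS89}
D.~Peleg and A.~A.~Sch\"affer.
Graph spanners.
\emph{J. Graph Theory} 13(1):99--116, 1989.

\bibitem{PT26}
E.~Popova and E.~Tzalik.
New greedy spanners and applications.
In \emph{ITCS}, LIPIcs 362, article 107, 2026. arXiv:2603.17085.

\bibitem{Tzalik26}
E.~Tzalik.
Greedy completion for weighted $(\alpha,\beta)$-spanners.
arXiv:2603.17047, 2026.

\end{thebibliography}
\end{document}
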